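\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Short Proof of the Spectral Conditions for Equivalence of Multivariate Gaussian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of misspecified cokriging rests on two theorems of Bachoc, Porcu, Bevilacqua, Furrer and Faouzi. They give conditions under which two stationary vector valued Gaussian fields have equivalent laws on a bounded domain. We prove both theorems, in full, using only finite covariance matrices. The divergence between the two laws of a finite sample is written once as a linear and once as a quadratic function of the same kernel. The Cauchy--Schwarz inequality then bounds it independently of the sample. No operator theory, eigenfunction expansion or Feldman--H\'ajek theorem is needed. The proof gives explicit constants, and it still works when only one of the two spectral densities is bounded, and only from below. The known compatibility results for bivariate Mat\'ern and Generalized Wendland models follow.

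\noindent{\bf Keywords:} Cokriging, Equivalence of Gaussian Measures, Fixed Domain Asymptotics, Jeffreys Divergence, Matrix Spectral Density
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $Z=\{Z(s),\ s\in D\}$ be a centered Gaussian field with values in $\R^p$, indexed by a bounded set $D\subset\R^d$. Suppose that two stationary covariance functions, $R_0$ and $R_1$, are proposed for $Z$. If they induce equivalent measures, no amount of sampling in $D$ distinguishes them with certainty, and they lead to asymptotically equivalent cokriging predictions.

The main result of Bachoc et al.\ \cite{BPBFF} is a criterion for this equivalence: under a regularity condition, it suffices that the relative difference of the two matrix spectral densities be square integrable. It is deduced there from another criterion, stated in terms of an integral representation of $R_1-R_0$. This paper addresses two questions.

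\noindent{\bf A.} Can these criteria be proved by elementary means?

\noindent{\bf B.} Which parts of the regularity condition are needed?

\subsection{Literature Review}

\subsubsection*{Spectral Conditions for Equivalence}

For scalar fields, the two criteria go back to Skorokhod and Yadrenko \cite{SY}; see \cite[Chapter III]{IR} for $d=1$ and \cite[Chapter 4]{Stein} for their role in kriging.

The multivariate proof in \cite{BPBFF} has two stages. The first shows that an integral operator is Hilbert--Schmidt, diagonalizes it, transfers the estimate to covariance operators on $L^2(D)$ and invokes the Feldman--H\'ajek theorem. The second assumes that the spectral densities are ordered, splits off a common independent field, and builds the representation required by the first stage from the eigenfunctions of another operator. An intermediate density then removes the ordering assumption.

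Datta and Stein \cite[Theorem 4]{DS} allow components of unequal smoothness, with two-sided bounds on both densities. Safikhani and Xiao \cite{SX} treat scalar fields with stationary increments. The recent preprint \cite{micro} proves equivalence for the Mat\'ern and related models by an operator argument, again through the Feldman--H\'ajek theorem.

\subsubsection*{Divergences and Finite Samples}

The tools used below are classical. That bounded divergence implies equivalence is the easy half of H\'ajek's criterion \cite{Hajek}; see also \cite{IR,Stein}. Our kernel $N$ is a finite sample version of the spectral kernel of the log likelihood ratio studied in \cite[Chapter III]{IR}. The pointwise bound \eqref{eq:point} for band-limited functions underlies the estimates on orthonormal systems in \cite{SY} and \cite[Lemma 2]{BPBFF}, and has a counterpart for reproducing kernels in \cite{vZ,SX}. For scalar Mat\'ern models, \cite{DZM,WL} combine such estimates with a simultaneous diagonalization of finite covariance matrices.

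The contribution here is to compare the two expressions for the divergence in Lemma~\ref{lem:two}. This replaces both stages described above, and nothing has to be diagonalized. Whatever we need from the classical tools just listed is proved below.

\subsection{Outline}

Section~\ref{sec:back} fixes notation. Section~\ref{sec:gen} states the two criteria with explicit bounds, followed by an extension that addresses question B. Section~\ref{sec:models} treats the Mat\'ern and Generalized Wendland models. The proofs are in the Appendix. The proof of the main result, Theorem~\ref{th:main}, consists of Lemmas~\ref{lem:hajek} and~\ref{lem:two} and the inequalities \eqref{eq:quad}--\eqref{eq:diag}.

\section{Background and Notation}\label{sec:back}

\subsection{Matrix Spectral Densities and Function Spaces}

Fix $T>0$ with $D\subset[-T,T]^d$. For $a=0,1$, the real $p\times p$ covariance function $R_a$ is assumed to satisfy
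\[
R_a(h)=\int e^{\ii h^\top\lambda}F_a(\lambda)\,d\lambda ,
\]
where $F_a$ is integrable, and Hermitian positive definite almost everywhere. Integrals over frequencies $\lambda,\omega$ are always over $\R^d$.

For a complex matrix $X$, we write $\overline X$ for its entrywise conjugate, $X^*$ for its conjugate transpose, $\|X\|$ for its operator norm and $\|X\|_{\Fr}=(\tr XX^*)^{1/2}$ for its Frobenius norm. For $p\times p$ matrices, $|\tr XY|\le\|X\|_{\Fr}\|Y\|_{\Fr}$ and $\|X\|_{\Fr}^2\le p\|X\|^2$. Inequalities between Hermitian matrices are inequalities between quadratic forms.

For $b>0$, let $\PW_b$ be the space of Fourier transforms
\[
\widehat g(\lambda)=\int_{\R^d} e^{-\ii\lambda^\top t}g(t)\,dt
\]
of square integrable complex functions $g$ that vanish outside $[-b,b]^d$.

\subsection{Equivalence of Gaussian Measures and Divergence}

Let $P_a$ be a probability measure under which $Z$ is centered Gaussian with $\operatorname{Cov}(Z(t),Z(s))=R_a(t-s)$. We write $P_0\equiv P_1$ if the two measures have the same null sets in the $\sigma$-algebra generated by $Z$. As in \cite{BPBFF}, $R_0$ and $R_1$ are then said to be \emph{compatible}.

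For a set $S=\{s_1,\dots,s_n\}$ of distinct points of $D$, let $Z_S\in\R^{np}$ be obtained by stacking $Z(s_1),\dots,Z(s_n)$. Under $P_a$ this vector has a positive density $q_a$ (see Appendix~\ref{app:back}). Define
\[
J(S)=2\int_{\R^{np}}(q_1-q_0)\log\frac{q_1}{q_0}\ \ge 0 .
\]
This is twice the Jeffreys, or symmetrized Kullback--Leibler, divergence.

\section{General Results}\label{sec:gen}

We start from the regularity condition of \cite{BPBFF}.

\begin{condition}\label{cond}
There are $b>0$, constants $0<c_1<c_2<\infty$ and a real valued $\gamma\in\PW_b$ such that
\[
c_1\gamma^2I_p\le F_a\le c_2\gamma^2I_p,\qquad a=0,1 .
\]
\end{condition}

The upper bound forces $\gamma\neq0$ almost everywhere. In \cite{BPBFF} the diagonal entries of $F_a$ are strictly positive, so Condition~\ref{cond} makes $F_a$ positive definite. The setting of that paper is therefore contained in ours. Throughout, we put
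\[
V=\Bigl(\frac{T+b}{\pi}\Bigr)^d .
\]
The next two statements are Theorems 1 and 2 of \cite{BPBFF}, with bounds on $J$ added.

\begin{theorem}\label{th:rep}
Let Condition~\ref{cond} hold. Let $B$ be a measurable complex $p\times p$ matrix function on $\R^d\times\R^d$ with
\[
\mathcal I_1=\iint\|B(\lambda,\omega)\|_{\Fr}^2\,\|F_0(\lambda)\|\,\|F_0(\omega)\|\,d\lambda\,d\omega<\infty ,
\]
and suppose that, for all $t,s\in D$,
\begin{equation}\label{eq:rep}
R_1(t-s)-R_0(t-s)=\iint e^{-\ii\lambda^\top t+\ii\omega^\top s}F_0(\lambda)B(\lambda,\omega)F_0(\omega)\,d\lambda\,d\omega .
\end{equation}
Then $J(S)\le(c_2/c_1)^2\,\mathcal I_1$ for every finite $S\subset D$, and $P_0\equiv P_1$.
\end{theorem}

\begin{theorem}\label{th:main}
Let Condition~\ref{cond} hold, and suppose that
\[
\mathcal I_2=\int\frac{\|F_1(\lambda)-F_0(\lambda)\|^2}{\gamma(\lambda)^4}\,d\lambda<\infty .
\]
Then $J(S)\le pV\mathcal I_2/c_1^2$ for every finite $S\subset D$, and $P_0\equiv P_1$.
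\end{theorem}

Our proof of Theorem~\ref{th:main} does not pass through Theorem~\ref{th:rep}. Three further assumptions of \cite{BPBFF} turn out to be unnecessary: the symmetry of $B$, the summability of $R_a$, and the existence of interior points of $D$.

The same argument shows that most of Condition~\ref{cond} can be dropped as well.

\begin{theorem}\label{th:ext}
Let $G$ be a $p\times p$ matrix function with entries in $\PW_b$, invertible almost everywhere. Suppose that $F_1\ge GG^*$ and
\[
\mathcal I_3=\int\bigl\|G^{-1}(F_1-F_0)F_0^{-1/2}\bigr\|_{\Fr}^2\,d\lambda<\infty .
\]
Then $J(S)\le V\mathcal I_3$ for every finite $S\subset D$, and $P_0\equiv P_1$.
\end{theorem}

Here there is no upper bound on either density, and no band-limited minorant of $F_0$. The choice $G=\sqrt{c_1}\,\gamma I_p$ gives back Theorem~\ref{th:main}. A diagonal $G$ with different entries accommodates components of unequal smoothness, the situation studied in \cite{DS}.

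\section{Compatible Mat\'ern and Generalized Wendland Models}\label{sec:models}

For densities with power tails, Theorem~\ref{th:main} takes the following form.

\begin{theorem}\label{th:tail}
Let $r>d/2$ and $\eta>d/2$, and let $M$ be a positive definite matrix. Suppose that $F_0$ and $F_1$ are continuous and positive definite at every point, and that
\[
\|\lambda\|^{2r}F_a(\lambda)=M+O(\|\lambda\|^{-\eta})\quad\text{as }\|\lambda\|\to\infty,\qquad a=0,1 .
\]
Then $R_0$ and $R_1$ are compatible.
\end{theorem}

The bivariate models of \cite{BPBFF} have entries $\rho_{ij}\sigma_{ii}\sigma_{jj}\varphi_{ij}(\|h\|)$, with $\sigma_{ii}>0$, $\rho_{11}=\rho_{22}=1$, $\rho_{12}=\rho_{21}$ and $\varphi_{12}=\varphi_{21}$. To each model we attach a matrix $m$.

\smallskip
\noindent{\bf 1.} In the Mat\'ern model, $\varphi_{ij}$ is the Mat\'ern correlation with smoothness $\nu>0$ and scale $\alpha_{ij}$. We set
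\[
m_{ij}=\rho_{ij}\sigma_{ii}\sigma_{jj}\,\alpha_{ij}^{-2\nu}.
\]
{\bf 2.} In the Generalized Wendland model, $\varphi_{ij}$ is the Generalized Wendland correlation with parameters $\kappa\ge0$ and $\mu>d+1/2+\kappa$, and with support radius $\beta_{ij}$. We set $\nu=\kappa+1/2$ and
\[
m_{ij}=C_{\kappa,\mu}\,\rho_{ij}\sigma_{ii}\sigma_{jj}\,\beta_{ij}^{-2\nu},\qquad
C_{\kappa,\mu}=\frac{\mu\,\Gamma(2\kappa+\mu+1)}{\Gamma(\mu+1)} .
\]

As in \cite{BPBFF}, the spectral densities $f_{ij}$ of the $\varphi_{ij}$ are required to satisfy
\begin{equation}\label{eq:valid}
f_{11}>0,\qquad f_{22}>0,\qquad \sup_{\lambda}\frac{\rho_{12}^2f_{12}(\lambda)^2}{f_{11}(\lambda)f_{22}(\lambda)}<1 .
\end{equation}

\begin{corollary}\label{cor}
Let $d\le3$. Two models, each of type 1 or 2, are compatible if they have the same $\nu$ and the same matrix $m$.
\end{corollary}

The three possible pairings give Theorems 3, 4 and 5 of \cite{BPBFF}.

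\appendix

\section{Proofs for Section \ref{sec:gen}}

\subsection{Mathematical Background for the Proofs}\label{app:back}

Fix $S=\{s_1,\dots,s_n\}\subset D$ and write $J=J(S)$. Introduce the $p\times np$ matrix
\[
E(\lambda)=\bigl(e^{-\ii s_1^\top\lambda}I_p,\ \dots,\ e^{-\ii s_n^\top\lambda}I_p\bigr).
\]
The covariance matrix of $Z_S$ under $P_a$ has blocks $R_a(s_k-s_l)$, so it equals
\begin{equation}\label{eq:Sigma}
\Sigma_a=\int E(\lambda)^*F_a(\lambda)E(\lambda)\,d\lambda .
\end{equation}
Distinct exponentials are linearly independent. Hence, for $v\ne0$, the continuous function $E(\lambda)v$ is nonzero on a nonempty open set, and $v^*\Sigma_av>0$. Thus $\Sigma_a$ is invertible, and we may define
\[
A=\Sigma_0^{-1}-\Sigma_1^{-1},\qquad N(\lambda,\omega)=E(\lambda)AE(\omega)^* .
\]
Since $A$ is real and symmetric, $N(\omega,\lambda)=N(\lambda,\omega)^*$.

\begin{lemma}[H\'ajek]\label{lem:hajek}
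If $J(S)\le C<\infty$ for all finite $S\subset D$, then $P_0\equiv P_1$.
\end{lemma}

\begin{proof}
Let $L\ge2$. Where $q_1>Lq_0$, we have $q_1\le2(q_1-q_0)$ and $\log(q_1/q_0)\ge\log L$. The integrand defining $J$ is nonnegative, so at every point
\[
q_1\le Lq_0+\frac{2}{\log L}\,(q_1-q_0)\log\frac{q_1}{q_0}.
\]
Integration gives
\[
P_1(U)\le L\,P_0(U)+\frac{C}{\log L}
\]
for every event $U$ that depends on finitely many locations. These events form an algebra, and the inequality is preserved by monotone limits. By the monotone class theorem it holds on the $\sigma$-algebra generated by $Z$. If $P_0(U)=0$, letting $L\to\infty$ gives $P_1(U)=0$. The reverse implication follows because $J$ is symmetric in the two measures.
\end{proof}

\begin{lemma}\label{lem:two}
The number $J$ is finite, and
\begin{align}
J&=\tr\bigl[A(\Sigma_1-\Sigma_0)\bigr]=\int\tr\bigl[N(\lambda,\lambda)\,(F_1-F_0)(\lambda)\bigr]\,d\lambda,\label{eq:lin}\\
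J&=\tr\bigl[A\Sigma_0A\Sigma_1\bigr]=\iint\bigl\|F_0(\lambda)^{1/2}N(\lambda,\omega)F_1(\omega)^{1/2}\bigr\|_{\Fr}^2\,d\lambda\,d\omega.\label{eq:sq}
\end{align}
\end{lemma}

\begin{proof}
The function $2\log(q_1(z)/q_0(z))$ equals $z^\top Az$ plus a constant. Integrating it against $q_1-q_0$ gives $J=\tr[A(\Sigma_1-\Sigma_0)]$. Since $\Sigma_1-\Sigma_0=\Sigma_0A\Sigma_1$, we also have $J=\tr[A\Sigma_0A\Sigma_1]$.

Now substitute \eqref{eq:Sigma} and permute the factors cyclically inside the traces. The first trace becomes the integral in \eqref{eq:lin}. The second becomes
\[
\iint\tr\bigl[N(\lambda,\omega)^*F_0(\lambda)N(\lambda,\omega)F_1(\omega)\bigr]\,d\lambda\,d\omega,
\]
which is the integral in \eqref{eq:sq}. All these integrals converge absolutely, because $E$ is bounded and $F_a$ is integrable.
\end{proof}

Under Condition~\ref{cond}, inserting $F_a\ge c_1\gamma^2I_p$ in \eqref{eq:sq} gives
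\begin{equation}\label{eq:quad}
\iint\gamma(\lambda)^2\gamma(\omega)^2\,\|N(\lambda,\omega)\|_{\Fr}^2\,d\lambda\,d\omega\le\frac{J}{c_1^2}.
\end{equation}

\subsection{Proofs of Theorems \ref{th:rep}, \ref{th:main} and \ref{th:ext}}

By Lemma~\ref{lem:hajek}, only the bounds on $J$ need proof. Each follows from an inequality $J^2\le CJ$, which implies $J\le C$ because $J$ is finite.

\begin{proof}[{\bf Proof of Theorem \ref{th:rep}}]
Let $H(\lambda,\omega)=F_0(\lambda)B(\lambda,\omega)F_0(\omega)$. It is integrable, by the Cauchy--Schwarz inequality and $\mathcal I_1<\infty$. The left side of \eqref{eq:rep} is real, so taking complex conjugates gives
\[
\Sigma_1-\Sigma_0=\iint E(\lambda)^*\,\overline{H(\lambda,\omega)}\,E(\omega)\,d\lambda\,d\omega .
\]
By the first equality in \eqref{eq:lin},
\[
J=\iint\tr\bigl[N(\lambda,\omega)^*\,\overline{H(\lambda,\omega)}\bigr]\,d\lambda\,d\omega .
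\]
The Cauchy--Schwarz inequality, \eqref{eq:quad} and $\|F_0\|\le c_2\gamma^2$ now give
\[
J^2\le\frac{J}{c_1^2}\iint\frac{\|H(\lambda,\omega)\|_{\Fr}^2}{\gamma(\lambda)^2\gamma(\omega)^2}\,d\lambda\,d\omega\le\frac{J}{c_1^2}\,c_2^2\,\mathcal I_1 .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
If $f=\widehat u\in\PW_{T+b}$, the Cauchy--Schwarz inequality and Plancherel's theorem give, for every $\lambda$,
\begin{equation}\label{eq:point}
|f(\lambda)|^2\le(2T+2b)^d\int_{\R^d}|u(t)|^2\,dt=V\int|f(\omega)|^2\,d\omega .
\end{equation}
Write $\gamma=\widehat g$ and fix $\lambda$. Each entry of $\omega\mapsto\gamma(\omega)N(\lambda,\omega)$ is a linear combination of the functions $e^{\ii s_k^\top\omega}\gamma(\omega)$. These are the Fourier transforms of the translates $g(\cdot+s_k)$, so they lie in $\PW_{T+b}$. Applying \eqref{eq:point} to each entry and summing yields
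\[
\gamma(\lambda)^2\|N(\lambda,\lambda)\|_{\Fr}^2\le V\int\gamma(\omega)^2\|N(\lambda,\omega)\|_{\Fr}^2\,d\omega .
\]
Multiply by $\gamma(\lambda)^2$, integrate in $\lambda$ and use \eqref{eq:quad}:
\begin{equation}\label{eq:diag}
\int\gamma(\lambda)^4\,\|N(\lambda,\lambda)\|_{\Fr}^2\,d\lambda\le\frac{VJ}{c_1^2}.
\end{equation}
Finally, \eqref{eq:lin}, the Cauchy--Schwarz inequality and \eqref{eq:diag} give
\[
J^2\le\int\gamma^4\|N(\lambda,\lambda)\|_{\Fr}^2\,d\lambda\ \int\frac{\|F_1-F_0\|_{\Fr}^2}{\gamma^4}\,d\lambda\le\frac{VJ}{c_1^2}\,p\,\mathcal I_2 .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:ext}}]
Put $X(\lambda,\omega)=F_0(\lambda)^{1/2}N(\lambda,\omega)G(\omega)$. For any $p\times p$ matrix $Y$, the assumption $F_1\ge GG^*$ gives
\[
\|YG\|_{\Fr}^2\le\tr(YF_1Y^*)=\|YF_1^{1/2}\|_{\Fr}^2 .
\]
Hence $\iint\|X\|_{\Fr}^2\le J$, by \eqref{eq:sq}. As in the previous proof, the entries of $X(\lambda,\cdot)$ lie in $\PW_{T+b}$, so \eqref{eq:point} yields $\int\|X(\lambda,\lambda)\|_{\Fr}^2\,d\lambda\le VJ$. Equation \eqref{eq:lin} can be written as
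\[
J=\int\tr\bigl[X(\lambda,\lambda)\,G^{-1}(F_1-F_0)F_0^{-1/2}\bigr]\,d\lambda ,
\]
and the Cauchy--Schwarz inequality gives $J^2\le VJ\,\mathcal I_3$.
\end{proof}

\section{Proofs for Section \ref{sec:models}}

\subsection{Mathematical Background for the Proofs}

Let $\zeta=\nu+d/2$ and $K=\Gamma(\zeta)/(\pi^{d/2}\Gamma(\nu))$. The Mat\'ern correlation with scale $\alpha$ has spectral density $f(\lambda)=K\alpha^{-2\nu}(\alpha^{-2}+\|\lambda\|^2)^{-\zeta}$ \cite{Stein}. Thus, as $\|\lambda\|\to\infty$,
\begin{equation}\label{eq:mat}
\|\lambda\|^{2\zeta}f(\lambda)=K\alpha^{-2\nu}+O(\|\lambda\|^{-2}).
\end{equation}
For $\kappa\ge0$, $\nu=\kappa+1/2$ and $\mu\ge\zeta$, the Generalized Wendland correlation with support radius $\beta$ has a continuous spectral density $f$ satisfying
\begin{equation}\label{eq:wen}
\|\lambda\|^{2\zeta}f(\lambda)=KC_{\kappa,\mu}\beta^{-2\nu}+O(\|\lambda\|^{-2})+O(\|\lambda\|^{\zeta-\mu}).
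\end{equation}
This is part 2 of Theorems 1 and 2 in \cite{BFFP}, with the leading constant simplified by the duplication formula for $\Gamma$. These two scalar expansions are used only for Corollary~\ref{cor}.

\subsection{Proofs of Theorem \ref{th:tail} and Corollary \ref{cor}}

\begin{proof}[{\bf Proof of Theorem \ref{th:tail}}]
We obtain $\gamma$ by a standard smoothing of the weight $w(\lambda)=(1+\|\lambda\|)^{-r}$. Since $r>d/2$, we have $w=\widehat k$ for some $k\in L^2(\R^d)$. Choose a nonzero smooth function $u$ supported in $[-1,1]^d$. Then $\psi=|\widehat u|^2$ decays rapidly, and $\psi=\widehat v$ for a smooth $v$ supported in $[-2,2]^d$. Therefore
\[
\gamma=w*\psi=(2\pi)^d\,\widehat{kv}
\]
is real and belongs to $\PW_2$. The triangle inequality gives $w(\lambda)w(\omega)\le w(\lambda-\omega)\le w(\lambda)/w(\omega)$, whence
\[
0<\int w\psi\le\frac{\gamma(\lambda)}{w(\lambda)}\le\int\frac{\psi}{w}<\infty .
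\]
The matrix $F_a/w^2$ is continuous, positive definite at every point, and tends to $M$ at infinity. Its eigenvalues thus stay in a compact subset of $(0,\infty)$, so Condition~\ref{cond} holds. The function $\|F_1-F_0\|/\gamma^2$ is bounded and is $O(\|\lambda\|^{-\eta})$. It is square integrable because $\eta>d/2$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
By \eqref{eq:mat} and \eqref{eq:wen}, both models have the tail required in Theorem~\ref{th:tail}, with $r=\zeta$ and $M=Km$. The exponent $\eta$ is the minimum of $2$ and the values of $\mu-\zeta$ for any Generalized Wendland models involved. It exceeds $d/2$ because $d\le3$ and $\mu>d+1/2+\kappa=\zeta+d/2$. By \eqref{eq:valid}, the two continuous densities are positive definite at every point. Letting $\|\lambda\|\to\infty$ in \eqref{eq:valid} gives $m_{12}^2<m_{11}m_{22}$, so $M$ is positive definite too.
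\end{proof}

\begin{thebibliography}{99}

\bibitem{BPBFF} F. Bachoc, E. Porcu, M. Bevilacqua, R. Furrer and T. Faouzi. Asymptotically equivalent prediction in multivariate geostatistics. \emph{Bernoulli} 28 (2022), 2518--2545. Numbering follows arXiv:2007.14684 (July 2020).

\bibitem{BFFP} M. Bevilacqua, T. Faouzi, R. Furrer and E. Porcu. Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. \emph{Ann. Statist.} 47 (2019), 828--856. arXiv:1607.06921.

\bibitem{DS} A. Datta and M. L. Stein. Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267 (2025).

\bibitem{DZM} J. Du, H. Zhang and V. S. Mandrekar. Fixed-domain asymptotic properties of tapered maximum likelihood estimators. \emph{Ann. Statist.} 37 (2009), 3330--3361.

\bibitem{Hajek} J. H\'ajek. A property of $J$-divergences of marginal probability distributions. \emph{Czechoslovak Math. J.} 8 (1958), 460--463.

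\bibitem{IR} I. A. Ibragimov and Y. A. Rozanov. \emph{Gaussian Random Processes}. Springer, 1978.

\bibitem{SX} A. Safikhani and Y. Xiao. Spectral conditions for equivalence of Gaussian random fields with stationary increments. arXiv:1806.04181 (2018).

\bibitem{SY} A. V. Skorokhod and M. I. Yadrenko. On absolute continuity of measures corresponding to homogeneous Gaussian fields. \emph{Theory Probab. Appl.} 18 (1973), 27--40.

\bibitem{Stein} M. L. Stein. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, 1999.

\bibitem{vZ} H. van Zanten. When is a linear combination of independent fBm's equivalent to a single fBm? \emph{Stochastic Process. Appl.} 117 (2007), 57--70.

\bibitem{WL} D. Wang and W.-L. Loh. On fixed-domain asymptotics and covariance tapering in Gaussian random field models. \emph{Electron. J. Stat.} 5 (2011), 238--269.

\bibitem{micro} \emph{A general framework for identifiability and estimation of microergodic parameters: the Mat\'ern model and beyond}. Preprint, arXiv:2612.10006 (2026).

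\end{thebibliography}

\end{document}
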